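\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\calO{\mathcal{O}}
\newcommand\calU{\mathcal{U}}
\newcommand\calW{\mathcal{W}}
\newcommand\w{\omega}
\newcommand\eps{\varepsilon}
\newcommand\tw{\widetilde{\omega}}
\newcommand\ts{\widetilde{\sigma}}
\newcommand\HS{H_{S^1}}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\osc{\operatorname{osc}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[K\"ahler cuts and the hard Lefschetz property]
{Gluing of K\"ahler cuts and the hard Lefschetz property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
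We show that a Hamiltonian circle action whose fixed components are points and surfaces
forces the hard Lefschetz property on a closed symplectic manifold if and only if the
dimension of the manifold is at most six. The counterexamples, which exist in every even
dimension from eight on, are simply connected and have the same symplectic cuts as a
projective manifold. The fixed set of the smallest one consists of four spheres and four
tori.

The examples are obtained by cutting a projective manifold and gluing the two halves back
by the monodromy of a family of threefolds.
\end{abstract}

\maketitle

\section{Introduction}\label{S:introd}

Let $(M,\w)$ be a closed symplectic manifold of dimension $2n$ with a Hamiltonian circle
action. Lerman's construction \cite{Lerman} splits $M$ along a level of the moment map
into two closed manifolds $M_\pm$, which are K\"ahler if $M$ has an invariant K\"ahler
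structure. Braverman \cite{Braverman} showed that in this case $M$ degenerates
holomorphically to the union of $M_+$ and $M_-$, and deduced bounds on the cohomology of
holomorphic bundles on $M$. This is one instance of a general problem: how much of the
Hodge theory of $M$ is forced by the pieces into which the action decomposes it, that is,
by the cuts, the reduced spaces and, in the end, the fixed set?

The basic test is the hard Lefschetz property. Karshon \cite[Problem~4.2]{BIRS} asked
whether it holds whenever the fixed points are isolated. In dimension four every
Hamiltonian circle manifold is K\"ahler \cite{Karshon}. Cho and Kim obtained positive
answers for self-indexing moment maps \cite{ChoKim1} and for a class of torus actions in
dimension six \cite{ChoKim2}; see \cite{Cho2} for the present state of the question. In
the opposite direction, Lin \cite{Lin1} showed that the property need not pass from $M$
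to its reduced spaces or fixed components, and Cho \cite{Cho1} constructed a six-manifold
without the property whose fixed set consists of two K3 surfaces. As far as we know, every
earlier Hamiltonian circle manifold without the hard Lefschetz property has a fixed
component of dimension at least four.

In this paper we treat actions whose fixed components have dimension at most two. Such
components are K\"ahler for every symplectic form on them. We prove that the hard
Lefschetz property holds for these actions when $n\le3$, and that it can fail for every
$n\ge4$. It fails even when the cuts, the reduced spaces and the neighborhoods of the fixed
components are all those of a single projective manifold. We do not decide Karshon's
question itself, cf.\ Remark~\ref{R:open}.

The construction starts from a projective threefold $X$ with a circle action which fixes
a curve $\Sigma$ of positive genus. If one forgets the action, $\Sigma$ moves inside $X$
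in a family with large monodromy. Consequently the blow-up $F$ of $X$ along $\Sigma$ has
symplectomorphisms which act on $H^3(F)$ by arbitrarily large matrices. We cut
$F\times\CC P^1$ at a level whose reduced space is $F$, and reglue it by one of them. This
changes the Lefschetz operator on $H^3$ by an explicit term, which can be made to cancel
half of its rank.

Section~\ref{S:main} contains the statements. The examples are constructed in
Section~\ref{S:constr}, and their Lefschetz operator is computed in
Section~\ref{S:proof}. The positive results are proved in Section~\ref{S:positive}.

\section{Main results}\label{S:main}

All manifolds called $M$ are closed and connected. Cohomology has real coefficients.

\subsection{The hard Lefschetz property}
We say that $(M,\w)$, $\dim M=2n$, has the {\em Lefschetz property in degree $k\le n$} if
$$
   [\w]^{n-k}:\ H^k(M)\ \longrightarrow\ H^{2n-k}(M)
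$$
is an isomorphism. Equivalently, the form $(f,f')\mapsto\int_M\w^{n-k}ff'$ on $H^k(M)$ is
nondegenerate. The {\em hard Lefschetz property} means that this holds for all $k\le n$.

\subsection{Circle actions and symplectic cuts}
We write $S^1=\RR/\ZZ$ and choose signs so that $\pi|z|^2$ is the moment map of the
action of weight $1$ on $\CC$. Let $\mu:M\to\RR$ be the moment map of a circle action
which is free on $\mu^{-1}(c)$. The {\em symplectic cuts} $M_\pm$ at the level $c$ are the
reductions of $M\times\CC$ at $\mu\mp\pi|z|^2=c$. They are obtained from $\{\mu\ge c\}$
and $\{\mu\le c\}$ by collapsing the orbits in the boundary.

By a {\em projective circle manifold} we mean a complex projective manifold with a
holomorphic Hamiltonian circle action and an invariant K\"ahler form. Its cuts and its
regular reduced spaces are K\"ahler. Our main result is the following.

\begin{Thm}\label{T:counter}
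For every $n\ge4$ and $g\ge1$ there is a simply connected symplectic manifold $(M,\w)$ of
dimension $2n$, with $[\w]$ integral, and a Hamiltonian circle action on it such that
\begin{enumerate}
\item every fixed component is a two-sphere or a surface of genus $g$, and for $n=4$
there are four of each kind;
\item the cuts of $M$ at some level are equivariantly symplectomorphic to the two cuts of
a projective circle manifold;
\item $b_3(M)=4g$, while the map $[\w]^{n-3}:H^3(M)\to H^{2n-3}(M)$ has rank $2g$.
\end{enumerate}
In particular, $(M,\w)$ does not have the hard Lefschetz property.
\end{Thm}

The next theorem shows that the dimension cannot be lowered, and that a failure in odd
degree cannot be produced with fewer than four tori. It makes no K\"ahler assumption.

\begin{Thm}\label{T:positive}
Let $(M,\w)$ be a symplectic manifold of dimension $2n$ with a Hamiltonian circle action
whose fixed components have dimension at most two.
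\begin{enumerate}
\item If $n\le3$, then $M$ has the hard Lefschetz property.
\item If the sum of the genera of the fixed surfaces is at most $3$, then $M$ has the
Lefschetz property in all odd degrees.
\end{enumerate}
\end{Thm}

\begin{Rem}\label{R:local}
The proof of Theorem~\ref{T:counter} gives more than (2). The manifold $M$ is covered by
two open sets $\{\mu<c_1\}$ and $\{\mu>c_2\}$, each equivariantly symplectomorphic to the
corresponding subset of the projective manifold. So the two manifolds have the same reduced
spaces at all levels, the same fixed point data, and the same Duistermaat--Heckman
measure. No criterion in terms of these data, or of the two cuts taken separately, can
detect the hard Lefschetz property.
\end{Rem}

\begin{Rem}\label{R:open}
The failure in Theorem~\ref{T:counter} occurs in odd degree, and it needs fixed surfaces
of positive genus. If the fixed points are isolated, there is no odd cohomology. Thus we
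answer Karshon's question only for $n\le3$. For $n\ge4$ it remains open, and
Theorem~\ref{T:counter} shows that a positive answer could not extend to fixed sets of
dimension two.
\end{Rem}

\subsection{Example}
Let $n=4$ and $g=1$. The construction gives a manifold for every $N$ in a certain
subgroup $m\ZZ\subset\ZZ$, $m\ge1$, and every real $L$ larger than a constant independent
of $N$. Its fixed set consists of four spheres and four tori, and its Betti numbers are
$$
   1,\ 0,\ 4,\ 4,\ 6,\ 4,\ 4,\ 0,\ 1 .
$$
The tori lie at the levels $\pm\eps$ and $L\pm\eps$, where $\eps>0$ is fixed. Up to a
constant factor, the Pfaffian of the form $\int_M\w ff'$ on $H^3(M)$ is
$$
   L^2-\eps^2N^2 .
$$
For $N=0$ the manifold is $F\times\CC P^1$, and $L$ is the area of $\CC P^1$. The cuts do
not depend on $N$. The counterexamples are the manifolds with $N$ large and $L=\eps N$.

\section{The geometric construction}\label{S:constr}

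In this section we construct a projective threefold $F$, a group of symplectomorphisms of
$F$, and a manifold $M(\psi,L)$ for each symplectomorphism $\psi$.

\subsection{A quadric bundle}\label{SS:X}
Fix $g\ge1$ and a binary form $q$ of degree $2g+2$ without multiple roots. In the bundle
of lines $\PP\big(\calO(g+1)^{\oplus3}\oplus\calO\big)$ over $\CC P^1$ consider the
hypersurface
$$
   X\ =\ \big\{\,z_1z_2=z_3^2-q\,z_4^2\,\big\}.
$$
The singular points of the fibers of $X\to\CC P^1$ are given by $z_1=z_2=z_3=q=0$. Since
$dq\ne0$ there, $X$ is smooth. Let $S^1$ act on $z_1,z_2,z_3,z_4$ with weights $1,-1,0,0$,
and let $\sigma_X$ be an invariant K\"ahler form on $X$ with rational class.

The fixed set of $X$ has three components. Two of them are the sections $[0:1:0:0]$ and
$[1:0:0:0]$, which are spheres with normal weights $(1,1)$ and $(-1,-1)$. The third is
the curve of genus $g$
$$
   \Sigma\ =\ \big\{z_1=z_2=0,\ z_3^2=q\,z_4^2\big\}.
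$$
Its normal bundle is a sum $N_+\oplus N_-$ of line bundles of weights $\pm1$.

\subsection{The blow-up}\label{SS:F}
Let $\rho:F\to X$ be the blow-up along $\Sigma$. Let $j:E\to F$ be the exceptional divisor
and $p:E\to\Sigma$ its projection. The action lifts to $F$. Its fixed set consists of the
two spheres and the two curves $\Sigma_\pm=\PP(N_\pm)\subset E$, which we identify with
$\Sigma$ by $p$. Along $\Sigma_\pm$ the normal bundle of $E$ has weight $\pm1$, and the
tangent bundle of the fibers of $p$ has weight $\mp2$.

A moment map is a Morse--Bott function with even indices, and here its minimum is a
sphere. Hence $X$ and $F$ are simply connected. By the blow-up formula,
\begin{equation}\label{E:blowup}
   H^3(X)\oplus H^1(\Sigma)\ \cong\ H^3(F),\qquad (\xi,\eta)\mapsto\rho^*\xi+j_*p^*\eta .
\end{equation}
Let $\pr{\cdot}{\cdot}$ be the intersection form on $H^1(\Sigma)$. Fix an integral
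symplectic basis and, with $I$ the identity matrix of size $g$, set
$$
   A=\begin{pmatrix}I&I\\0&I\end{pmatrix},\quad
   B=\begin{pmatrix}I&0\\-I&I\end{pmatrix},\quad
   \phi_N=A^NB^N=\begin{pmatrix}(1-N^2)I&NI\\-NI&I\end{pmatrix}.
$$
These matrices lie in $\Sp(2g,\ZZ)$, and
\begin{equation}\label{E:trace}
   (\phi_N^{-1}-1)(\phi_N-1)\ =\ 2-\phi_N-\phi_N^{-1}\ =\ N^2 .
\end{equation}

It is essential in the next lemma that the K\"ahler form does not depend on $N$.

\begin{Lem}\label{L:mono}
There are a rational number $\eps>0$, an invariant K\"ahler form $\sigma$ on $F$ in the
class $\rho^*[\sigma_X]-\eps[E]$, and an integer $m\ge1$ with the following property. For
every $N\in m\ZZ$ there is a symplectomorphism $\psi_N$ of $(F,\sigma)$ such that, in terms
of \eqref{E:blowup},
$$
   (\psi_N^{-1})^*(\xi,\eta)\ =\ (\xi,\phi_N\eta).
$$
\end{Lem}

\begin{proof}
Let $\calW$ be the space of binary forms of degree $2g+2$ without multiple roots. Let
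$\calU$ be the space of pairs $s=(s_1,s_2)$ of binary forms of degree $g+1$ with
$q+s_1s_2\in\calW$. For $s\in\calU$ the set
$$
   \Sigma_s\ =\ X\cap\{z_1=s_1z_4,\ z_2=s_2z_4\}
$$
is the smooth curve $z_3^2=(q+s_1s_2)z_4^2$. This is a family of curves in the fixed
manifold $X$, with $\Sigma_0=\Sigma$. As an abstract family it is the pull-back of the
family of hyperelliptic curves over $\calW$ under the map $s\mapsto q+s_1s_2$.

Every binary form is a product of linear forms, so this map is a surjective morphism
$\calU\to\calW$ of smooth irreducible varieties. Hence the image of $\pi_1(\calU)$ has
finite index in $\pi_1(\calW)$, cf.\ \cite[2.10]{Kollar}. The monodromy group of the
hyperelliptic family has finite index in $\Sp(2g,\ZZ)$ by \cite{ACampo}; for $g=1$ this is
classical. So there are $m\ge1$ and two loops in $\calU$, based at $0$, whose monodromies
on $H^1(\Sigma)$ are $A^m$ and $B^m$.

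Blow up $X\times\calU$ along $\bigcup_s\Sigma_s\times\{s\}$. The result is a smooth proper
family over $\calU$, whose fiber $F_s$ is the blow-up of $X$ along $\Sigma_s$. The
decomposition \eqref{E:blowup} holds in families, and its first summand is constant.
Therefore the two loops act on $H^3(F)$ by $1\oplus A^m$ and $1\oplus B^m$.

The dual of the line bundle of the exceptional divisor is relatively ample over
$X\times\calU$. Add to the pull-back of $\sigma_X$ a small rational multiple $\eps$ of a
suitable Chern form of this bundle. We obtain a closed form on the total space which is
K\"ahler on all fibers over the two loops. Its restriction $\sigma'$ to $F$ lies in the
class $\rho^*[\sigma_X]-\eps[E]$. Symplectic parallel transport realizes both monodromies
by symplectomorphisms of $(F,\sigma')$.

Let $\sigma$ be the average of $\sigma'$ over $S^1$. It is a K\"ahler form in the same
class, so it is isotopic to $\sigma'$ by Moser's theorem. The automorphisms of $H^3(F)$
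induced by symplectomorphisms of $(F,\sigma)$ thus form a group containing $1\oplus A^m$
and $1\oplus B^m$. This group contains $1\oplus\phi_N$ for all $N\in m\ZZ$.
\end{proof}

\subsection{Cutting and regluing}\label{SS:M}
Let $H$ be a moment map of $(F,\sigma)$, let $\psi$ be a symplectomorphism of
$(F,\sigma)$, and put $H^\psi=H\circ\psi$. This function generates the circle action
conjugated by $\psi$. Fix
$$
   L\ >\ \osc H\ =\ \max H-\min H .
$$
In $F\times\RR\times S^1$, with the form $\sigma+dt\wedge d\theta$, consider the region
\begin{equation}\label{E:region}
   \big\{(x,t,\theta):\ H(x)\le t\le H^\psi(x)+L\big\}.
\end{equation}
Its two boundary components are disjoint. They are level sets of the functions $t-H$ and
$t-H^\psi$, each of which generates a free circle action. These two actions need not
commute. However, a symplectic cut only changes a neighborhood of the level, so we can
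cut along both components. We denote the resulting closed symplectic $8$-manifold by
$M(\psi,L)$. The rotation of $\theta$ commutes with both actions. It descends to a circle
action on $M(\psi,L)$ with moment map $\mu=t$.

Regions between two graphs are a standard device in Hofer geometry \cite{LM}. The idea of
producing non-K\"ahler Hamiltonian manifolds from K\"ahler pieces goes back to Tolman
\cite{Tolman}.

Give $\CC P^1$ the area $L$ and the rotation with moment map $h:\CC P^1\to[0,L]$. Then
$F\times\CC P^1$, with the moment map $H+h$, is a projective circle manifold.

\begin{Lem}\label{L:M}
Let $M=M(\psi,L)$.
\begin{enumerate}
\item The open subsets $\{\mu<\min H+L\}$ and $\{\mu>\max H\}$ cover $M$. They are
equivariantly symplectomorphic to the subsets of $F\times\CC P^1$ defined by the same
inequalities.
\item The maps $i_-(x)=[x,H(x),0]$ and $i_+(x)=[x,H^\psi(x)+L,0]$ are homotopic symplectic
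embeddings $F\to M$. Their images $F_-$ and $F_+$ are disjoint and invariant, and contain
all fixed points. We have $\mu\circ i_-=H$ and $\mu\circ i_+=H^\psi+L$. The normal bundles
of $F_-$ and $F_+$ are equivariantly trivial, of weights $1$ and $-1$ respectively.
\end{enumerate}
\end{Lem}

\begin{proof}
The cut of $F\times\RR\times S^1$ along the lower boundary alone is the reduction of
$F\times\RR\times S^1\times\CC$ at $t-H-\pi|z|^2=0$. Each orbit in this level meets
$\theta=0$ exactly once. So the reduction is $F\times\CC$ with the product form, and the
function $t$ becomes $H+\pi|z|^2$. In the same way, the cut along the upper boundary alone
is $F\times\CC$ with $t=H^\psi+L-\pi|z|^2$. The map $\psi\times\mathrm{id}$ takes the last
function to $H+L-\pi|z|^2$.

The set $\{t<\min H+L\}$ misses the upper boundary of \eqref{E:region}, and the set
$\{t>\max H\}$ misses the lower one. So these two subsets of $M$ are described by the two
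models. The corresponding subsets of $F\times\CC P^1$ are described by the same models,
since the complement of a pole in $\CC P^1$ is a disc of area $L$. This proves (1).

In the two models $i_\mp$ is the inclusion of $F\times\{0\}$. This gives all of (2) except
the homotopy, which is obtained by changing $t$ linearly while keeping $x$ and $\theta=0$
fixed.
\end{proof}

\section{Equivariant cohomology. Proof of Theorem~\ref{T:counter}}\label{S:proof}

\subsection{Equivariant cohomology}\label{SS:eq}
We recall the facts that we need about a closed Hamiltonian circle manifold $(M,\w,\mu)$.
Write $\HS^*(\mathrm{pt})=\RR[u]$, so that a line bundle of weight $w$ over a fixed
component has Euler class $wu+c_1$. For a fixed component $Z$, let $e_Z=e_Z^+e_Z^-$ be
the equivariant Euler class of the normal bundle, factored according to the signs of the
weights. Let $w_Z$ be the product of the normal weights. The degree of $e_Z^-$ is the Morse
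index of $Z$. The class of $\w$ has an equivariant extension $\tw$ with
$$
   \tw|_Z\ =\ [\w|_Z]-\mu(Z)\,u .
$$
The localization formula \cite{AB,BV} states that
\begin{equation}\label{E:loc}
   \int_Mf\ =\ \sum_Z\int_Z\frac{f|_Z}{e_Z},\qquad f\in\HS^*(M).
\end{equation}
In particular, the sum vanishes if $\deg f<\dim M$. We also use the following results of
Kirwan \cite{Kirwan}.
\begin{enumerate}
\item[(K1)] The function $\mu$ is a perfect Morse--Bott function with a unique local
minimum component and a unique local maximum component. The map $\HS^*(M)\to H^*(M)$ is
onto, with kernel $u\HS^*(M)$.
\item[(K2)] Restriction to the fixed set is injective on $\HS^*(M)$.
\item[(K3)] If a class vanishes on all fixed components below the level of $Z$, its
restriction to $Z$ is a multiple of $e_Z^-$. Every multiple of $e_Z^-$ is the restriction
of a class which vanishes on all other fixed components $Z'$ with $\mu(Z')\le\mu(Z)$. The
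same holds for $-\mu$ and $e_Z^+$.
\end{enumerate}

If $H^1(M)=0$, then by (K1) every class in $H^3(M)$ has a unique equivariant extension. We
use the same letter for both. Its restriction to a fixed surface $Z$ lies in
$\HS^3(Z)=uH^1(Z)$.

\subsection{Two forms on $H^3(F)$}
Let $\ts_X$ be the extension of $[\sigma_X]$ whose moment map vanishes on $\Sigma$.
Normalize $H$ so that it corresponds to the extension $\ts=\rho^*\ts_X-\eps[E]$ of
$[\sigma]$. The normal bundle of $E$ has weight $\pm1$ along $\Sigma_\pm$, so
$$
   H(\Sigma_\pm)\ =\ \pm\eps .
$$
Define two real skew-symmetric forms on $H^3(F)$ by
$$
   \Omega(\alpha,\alpha')=\int_F\alpha\alpha',\qquad
   \Theta(\alpha,\alpha')=-\frac1u\int_F\ts\,\alpha\alpha' .
$$

By (K1) we have $b_3(X)=2g$, and by (K2) the map $\xi\mapsto u^{-1}\xi|_\Sigma$ is an
isomorphism $H^3(X)\to H^1(\Sigma)$. We use it to regard both coordinates $\xi,\eta$ in
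\eqref{E:blowup} as elements of $H^1(\Sigma)$.

\begin{Lem}\label{L:forms}
For $\alpha=(\xi,\eta)$ and $\alpha'=(\xi',\eta')$,
$$
   \Omega(\alpha,\alpha')=-\pr{\xi}{\xi'}-\pr{\eta}{\eta'},\qquad
   \Theta(\alpha,\alpha')=-\eps\big(\pr{\xi}{\eta'}+\pr{\eta}{\xi'}\big).
$$
\end{Lem}

\begin{proof}
The class $\alpha$ vanishes on the fixed spheres. The restriction of $j_*p^*\eta$ to
$\Sigma_\pm$ is the product of $\eta$ with the Euler class of the normal bundle of $E$,
which is $\pm u\eta$. Thus $\alpha|_{\Sigma_\pm}=u(\xi\pm\eta)$. The restriction of
$\alpha\alpha'$ is $u^2$ times a class of top degree on $\Sigma_\pm$. So in \eqref{E:loc}
only the leading terms $-2u^2$ of $e_{\Sigma_\pm}$ and $\mp\eps u$ of $\ts$ contribute.
We obtain
$$
   \Omega=-\frac12\sum_\pm\pr{\xi\pm\eta}{\xi'\pm\eta'},\qquad
   \Theta=-\frac12\sum_\pm(\pm\eps)\pr{\xi\pm\eta}{\xi'\pm\eta'} ,
$$
and it remains to expand the sums.
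\end{proof}

The next lemma shows how the Lefschetz form depends on the gluing map.

\begin{Lem}\label{L:glue}
The manifold $M=M(\psi,L)$ is simply connected, and $i_-^*:H^3(M)\to H^3(F)$ is an
isomorphism. If $\alpha=i_-^*f$ and $\alpha'=i_-^*f'$, then
\begin{equation}\label{E:glue}
   \int_M\w ff'\ =\ L\,\Omega(\alpha,\alpha')
     +\Theta\big((\psi^{-1})^*\alpha,(\psi^{-1})^*\alpha'\big)-\Theta(\alpha,\alpha').
\end{equation}
\end{Lem}

\begin{proof}
By Lemma~\ref{L:M}, the fixed components of $M$ and their indices are those of
$F\times\CC P^1$. So the minimum is a sphere, $M$ is simply connected, and
$b_3(M)=4g=b_3(F)$.

The embeddings $i_\pm$ are homotopic, so $i_+^*f=i_-^*f=\alpha$ in ordinary cohomology.
Since $H^1(F)=0$, the equivariant restrictions of $f$ to $F_-$ and $F_+$ are the unique
extensions of $\alpha$ for the actions generated by $H$ and by $H^\psi$. If $\alpha=0$,
both vanish, and $f=0$ by (K2). Hence $i_-^*$ is an isomorphism.

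All fixed points lie in $F_-\cup F_+$, and the normal bundles of $F_-$ and $F_+$ have Euler
classes $u$ and $-u$. Applying \eqref{E:loc} to $M$ and to $F_\pm$, we get
$$
   \int_M\w ff'\ =\ \int_M\tw ff'\ =\ \frac1u\int_{F_-}\tw ff'\ -\ \frac1u\int_{F_+}\tw ff' .
$$
The first term on the right is $-\Theta(\alpha,\alpha')$. For the second, use the map
$i_+\circ\psi^{-1}:F\to F_+$. It is an equivariant symplectomorphism for the original
action on $F$, and it pulls $\mu$ back to $H+L$. Thus it pulls $\tw$ back to $\ts-Lu$,
and $f$ to $(\psi^{-1})^*\alpha$. Since $\psi$ preserves $\Omega$, the second term equals
the sum of the first two terms on the right of \eqref{E:glue}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:counter}}
Let $n=4$. Take $\eps$, $\sigma$ and $m$ from Lemma~\ref{L:mono}. Choose $N\in m\ZZ$ with
$\eps N>\osc H$, and set
$$
   L=\eps N,\qquad M=M(\psi_N,L),\qquad\phi=\phi_N .
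$$
By Lemma~\ref{L:M}, the fixed set of $M$ consists of two copies of the fixed set of $F$,
which gives (1). The same lemma gives (2) for any level $c$ with $\max H<c<\min H+L$. The
action on such a level is the rotation of $F\times S^1$, so it is free.

By Lemmas~\ref{L:forms} and \ref{L:glue}, and because $\phi$ is symplectic,
$$
   -\int_M\w ff'\ =\ \big\langle L\xi+\eps(\phi-1)\eta,\ \xi'\big\rangle
        +\big\langle L\eta+\eps(\phi^{-1}-1)\xi,\ \eta'\big\rangle .
$$
So $[\w]f=0$ if and only if
$$
   L\xi+\eps(\phi-1)\eta=0,\qquad L\eta+\eps(\phi^{-1}-1)\xi=0 .
$$
The first equation determines $\xi$. By \eqref{E:trace} the second then becomes
$(L^2-\eps^2N^2)\eta=0$, which holds for every $\eta$. Thus the kernel of $[\w]$ on
$H^3(M)$ has dimension $2g$. This proves (3).

The class $\ts$ and the number $L$ are rational. Hence $\tw$ has rational restriction to
the fixed set, and it is rational by (K2).

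For $n>4$, replace $M$ by $M\times\CC P^{n-4}$. On the second factor take a linear action
with isolated fixed points and a rational multiple $\w'$ of the Fubini--Study form. Make
$\w'$ so small that its moment map $\nu$ takes values in $[0,\delta]$ with
$\delta<L-\osc H$. Property (1) is clear. Let $\max H+\delta<c<\min H+L$. Then
$\mu+\nu\le c$ implies $\mu<\min H+L$, and $\mu+\nu\ge c$ implies $\mu>\max H$. So the action
is free on the level $c$, and the cuts are those of $F\times\CC P^1\times\CC P^{n-4}$.
Finally, $H^3(M\times\CC P^{n-4})=H^3(M)$, and
$$
   \int(\w+\w')^{n-3}ff'\ =\ (n-3)\int_{\CC P^{n-4}}(\w')^{n-4}\cdot\int_M\w ff' .
$$
This gives (3). In all cases, multiplying the symplectic forms by a positive integer makes
the class integral. \hfill$\square$

\section{Reduced forms. Proof of Theorem~\ref{T:positive}}\label{S:positive}

In this section the fixed components of $M$ are points and surfaces. Part (1) of the
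theorem follows from a Hodge index inequality on the reduced spaces and a convexity
argument along the moment image. Graham \cite{Graham} and Lin \cite{Lin2} used this
inequality in a similar way to prove log-concavity of the Duistermaat--Heckman measure.

\subsection{The reduced forms}\label{SS:red}
Until the end of Section~\ref{SS:six} we assume that $n=3$. Let $J$ be the interior of
$\mu(M)$. On $\HS^2(Z)=\RR u\oplus H^2(Z)$ define a real symmetric form
$$
   (x,y)_Z\ =\ u\int_Z\frac{xy}{e_Z}.
$$
Write $x=x_0u+x_1$, and identify $x_1\in H^2(Z)$ with its integral. Then
\begin{equation}\label{E:local}
   (x,y)_Z=\begin{cases}
      x_0y_0/w_Z&\text{if $Z$ is a point,}\\
      (x_0y_1+x_1y_0)/w_Z-\kappa_Zx_0y_0&\text{if $Z$ is a surface,}
   \end{cases}
\end{equation}
with a constant $\kappa_Z$. For $t\in J$ and $x,y\in\HS^2(M)$ put
$$
   Q_t(x,y)=\sum_{\mu(Z)<t}(x|_Z,y|_Z)_Z,\qquad \w_t=\tw+tu,\qquad a(t)=Q_t(\w_t,\w_t).
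$$
The form $Q_t$ is constant between consecutive critical values, and $Q_t(x,y)$ depends only
on the product $xy$.

Since $\w_t|_Z=(t-\mu(Z))u+[\w|_Z]$, the function $a$ is continuous. The function $a/2$ is
the density of the Duistermaat--Heckman measure $\mu_*(\w^3/3!)$ on $J$, cf.\ \cite{DH}; one
sees this by applying \eqref{E:loc} to $e^{\tw}$ and comparing Laplace transforms. The
complement of the fixed set is connected and dense, so every level $t\in J$ contains a point
where $d\mu\ne0$. Hence
$$
   a(t)>0\qquad\text{for all }t\in J .
$$

The following lemma says that the reduced spaces have $b^+=1$, a fact used in \cite{Lin2}.
We give a proof by localization.

\begin{Lem}\label{L:index}
For $t\in J$, a subspace on which $Q_t$ is positive definite has dimension at most one.
\end{Lem}

\begin{proof}
Let $V=\bigoplus_{\mu(Z)<t}\HS^2(Z)$, with the sum of the nondegenerate forms
\eqref{E:local}. Let $r$ be the number of components below $t$ with exactly one positive
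weight. These are the points of index $4$ and the surfaces of index $2$. Each of them
contributes one positive square to $V$, and so does the minimum. The remaining components
are points of index $2$, which contribute none. So $V$ has $r+1$ positive squares.

For each of the $r$ components $Z$, (K3) gives a class $\tau_Z\in\HS^2(M)$ which restricts
to $e_Z^+$ on $Z$ and vanishes on the other components at the same or a higher level. By
\eqref{E:loc}, $Q_t(\tau_Z,x)=u\int_M\tau_Zx=0$ for all $x\in\HS^2(M)$. The images of the
$\tau_Z$ in $V$ are linearly independent by triangularity. They span an isotropic subspace
of dimension $r$, orthogonal to the image of $\HS^2(M)$. The orthogonal complement of such a
subspace has $(r+1)-r=1$ positive square.
\end{proof}

We use the lemma in the following form. If $Q=Q_t$ and $Q(v,v)>0$, then
\begin{equation}\label{E:hodge}
   Q(x,x)\,Q(v,v)\ \le\ Q(x,v)^2\qquad\text{for all }x,
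\end{equation}
and every $x$ with $Q(x,x)=Q(x,v)=0$ lies in the kernel of $Q$.

\begin{Lem}\label{L:deg2}
The map $[\w]:H^2(M)\to H^4(M)$ is injective.
\end{Lem}

\begin{proof}
Let $f\in\HS^2(M)$ extend a class in the kernel. By (K1), $\tw f=uh$ for some
$h\in\HS^2(M)$. Put $h_t=h+tf$, so that $\w_tf=uh_t$. For $t\in J$ define
\begin{gather*}
   \beta(t)=\frac{Q_t(\w_t,h_t)}{a(t)},\qquad k_t=h_t-\beta\w_t,\qquad l_t=f-\beta u,\\
   \Psi(t)\ =\ -Q_t(k_t,k_t)\ =\ \frac{Q_t(\w_t,h_t)^2}{a(t)}-Q_t(h_t,h_t).
\end{gather*}
Then $\w_tl_t=uk_t$ and $Q_t(\w_t,k_t)=0$. By \eqref{E:hodge}, $\Psi\ge0$. We shall show
that $\Psi$ is convex and tends to zero at both ends of $J$.

Between critical values we have $\w_t'=u$, $k_t'=l_t-\beta'\w_t$ and $l_t'=-\beta'u$.
Differentiating $Q_t(\w_t,k_t)=0$ and using $\w_tl_t=uk_t$, we find
\begin{equation}\label{E:wronski}
   Q_t(\w_t,l_t)\ =\ Q_t(u,k_t)\ =\ \tfrac12a\beta' .
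\end{equation}
Hence $\Psi'=-2Q_t(k_t,l_t)$ and
\begin{equation}\label{E:convex}
   \Psi''\ =\ -2Q_t(l_t,l_t)+2a\beta'^{\,2}\ \ge\ \tfrac32\,a\beta'^{\,2},
\end{equation}
where the inequality follows from \eqref{E:hodge} and \eqref{E:wronski}.

Let $Z$ be a fixed component at the level $s$, and write $f|_Z=f_0u+f_1$. Then
\begin{equation}\label{E:h}
   h_t|_Z\ =\ (t-s)(f_0u+f_1)+f_0[\w|_Z].
\end{equation}
Suppose that $s\in J$. Both $\w_s|_Z$ and $h_s|_Z$ lie in the isotropic subspace $H^2(Z)$,
so $\beta$ and $\Psi$ are continuous at $s$. The contribution of $Z$ to the jump of
$\Psi'$ at $s$ is $-2(k_s,l_s)_Z$. This is zero for a point. For a surface it is
$$
   -\frac{2}{w_Z}\,\big(f_0-\beta(s)\big)^2\int_Z\w\ \ge\ 0,
$$
since the two normal weights of $Z$ have opposite signs. Thus $\Psi$ is convex on $J$.

Now let $Z$ be the minimum, and let $t\to s$. If $Z$ is a point, then $a=(t-s)^2/w_Z$, and
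$Q_t(\w_t,h_t)$ and $Q_t(h_t,h_t)$ are $O((t-s)^2)$. If $Z$ is a surface, then $a$ vanishes
exactly to first order, and the other two quantities are $O(t-s)$. In both cases
$\Psi\to0$. Near the maximum $Z$ we have $Q_t=-(\cdot,\cdot)_Z$ by \eqref{E:loc}, and the
same argument applies. We conclude that $\Psi\equiv0$.

By \eqref{E:convex}, $\beta$ is constant. Replacing $f$ by $f-\beta u$, which does not change
its image in $H^2(M)$, we may assume that $\beta=0$. Then for all regular $t\in J$,
$$
   Q_t(h_t,h_t)=0,\qquad Q_t(f,f)=0,\qquad Q_t(\w_t,f)=0 .
$$
So $f$ lies in the kernel of $Q_t$. The classes $u$ and $\tw$ span $\HS^2$ of the minimum.
Taking $t$ close to the minimum, we see that $f$ vanishes there.

Suppose that $f\ne0$. By (K2) there is a lowest level $s$ containing a component $Z$ with
$f|_Z\neq0$. By (K3), every such $Z$ has index $2$, and $f|_Z$ is a nonzero real multiple of
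$e_Z^-$. In particular $s\in J$, $w_Z<0$ and $f_0\ne0$. By \eqref{E:local} and \eqref{E:h},
$(h_t,h_t)_Z$ equals $f_0^2(t-s)^2/w_Z$ for a point, and
$$
   \frac{2f_0^2(t-s)}{w_Z}\int_Z\w\ +\ O\big((t-s)^2\big)
$$
for a surface. The components on which $f$ vanishes contribute nothing. So $Q_t(h_t,h_t)<0$
for $t$ slightly larger than $s$, a contradiction.
\end{proof}

\begin{Lem}\label{L:deg1}
The map $[\w]^2:H^1(M)\to H^5(M)$ is injective.
\end{Lem}

\begin{proof}
Let $0\ne\alpha\in H^1(M)=\HS^1(M)$. By (K2) and (K3), $\alpha$ has nonzero restriction to the
minimum $Z$, which is therefore a surface. By (K3) there is $\alpha'\in H^1(M)$ with
$\int_Z\alpha\alpha'=1$. Put $x=\alpha\alpha'\in\HS^2(M)$. Then $x^2=0$, so $Q_t(x,x)=0$ for
all $t$. The function
$$
   b(t)\ =\ Q_t(\w_t,x)\ =\ \sum_{\mu(Z')<t}\frac{t-\mu(Z')}{w_{Z'}}\int_{Z'}x
$$
is continuous, piecewise linear, and positive near the lower end of $J$.

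Suppose that $b$ has a first zero $s\in J$. Let $Q$ be the form $Q_t$ for $t$ slightly less
than $s$. Then $Q(\w_s,\w_s)>0$ and $Q(\w_s,x)=Q(x,x)=0$, so $x$ lies in the kernel of $Q$.
But then $b$ vanishes to the left of $s$, which is impossible. Hence $b>0$ on $J$.

Let $T=\max\mu$. Since $\int_M\tw x=\int_Mx=0$, formula \eqref{E:loc} gives
$$
   \int_M\w^2\alpha\alpha'=\int_M\w_T^2\,x
   =\sum_{Z'}\frac{(T-\mu(Z'))^2}{w_{Z'}}\int_{Z'}x=2\int_Jb(t)\,dt\ >\ 0 .
$$
So $[\w]^2\alpha\ne0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:positive}(1)}\label{SS:six}
The Lefschetz property always holds in degrees $0$ and $n$. So the case $n=1$ is trivial,
and the case $n=3$ follows from Lemmas~\ref{L:deg2} and \ref{L:deg1} and Poincar\'e duality.
For a four-manifold $M$, apply Lemma~\ref{L:deg1} to $M\times\CC P^1$ with the diagonal
action. A class in $H^1(M)$ killed by $[\w]$ is killed by the square of the symplectic class
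of the product, and hence is zero. \hfill$\square$

\subsection{Proof of Theorem~\ref{T:positive}(2)}
Now $n$ is arbitrary. Let $G\le3$ be the sum of the genera. By (K1), $b_{2k+1}(M)$ is twice
the sum of the genera of the fixed surfaces of index $2k$. So the odd Betti numbers add up to
$2G$. Suppose that $d=n-2k-1\ge1$ and $b_{2k+1}\ne0$. Poincar\'e duality gives
$2b_{2k+1}\le2G\le6$. Hence $b_{2k+1}=2$, and there is a fixed torus $Z_0$ of index $2k$.

Choose $\alpha,\alpha'\in H^1(Z_0)$ with $\int_{Z_0}\alpha\alpha'=1$. By (K3) there are classes
$f,f'\in\HS^{2k+1}(M)$ which restrict to $e_{Z_0}^-\alpha$ and $e_{Z_0}^-\alpha'$ on $Z_0$, and
vanish on the other components at the same or a lower level. On a fixed surface the product
$ff'$ is $u^{2k}$ times a class of top degree. On points and spheres it vanishes. So
\eqref{E:loc} takes the form
$$
   \int_M\tw^{\,i}ff'\ =\ u^{i-d}\sum_Zc_Z\,\big(-\mu(Z)\big)^i,\qquad i\ge0,
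$$
where $Z$ runs over the fixed surfaces of positive genus, the real numbers $c_Z$ do not depend
on $i$, and $c_{Z_0}\ne0$. The signed measure $\sum c_Z\delta_{\mu(Z)}$ is nonzero, since its
mass at $\mu(Z_0)$ is $c_{Z_0}$. Its moments of order less than $d$ vanish, and its moment of
order $d$ is $\pm\int_M\w^dff'$.

If this moment vanished as well, the measure would have at least $d+2$ atoms, by the
Vandermonde determinant. Then $3\le d+2\le G\le3$, so $d=1$ and $G=3$. But $d=1$ means that
$n$ is even. In that case Poincar\'e duality pairs off the odd degrees, and $G$ is even. This
contradiction shows that $\int_M\w^dff'\ne0$. A nonzero skew-symmetric form on the
two-dimensional space $H^{2k+1}(M)$ is nondegenerate, and the theorem follows.
\hfill$\square$

\end{document}
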